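\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ERYSO}{$^{167}$Er$^{3+}$:Y$_2$SiO$_5$}
\newcommand{\PRYSO}{Pr$^{3+}$:Y$_2$SiO$_5$}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Photon echo free of hyperfine dephasing and of free induction decay in an eight-level system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-level photon echo keeps the free induction decay (FID) of imperfect $\pi$-pulses out of the echo mode, but it does not rephase hyperfine broadening. We prove that no four-level $\pi$-pulse sequence can do both. When the hyperfine shifts of each manifold depend generically on $r$ independent parameters, $2r+4$ levels are necessary and sufficient. For shifts quadratic in the nuclear spin projection, as produced to first order by magnetic and quadrupolar disorder at high field, we give an eight-level sequence that rephases the optical line and both hyperfine manifolds exactly. It has no FID for any pulse errors, emits from a non-inverted medium, and includes a spin storage stage whose pulses add no noise. A variant lifts the write-time limit of rephased amplified spontaneous emission (RASE). The results are analytical, and \ERYSO{} has the required levels.
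\end{abstract}

\noindent
Quantum repeaters need sources and memories that hold single photons for a long time without adding light of their own \cite{Duan}. Photon echoes in rare-earth crystals can serve in both roles and for many temporal modes at once, either by storing an input field or by generating correlated pairs through RASE \cite{Ledingham}. Their weakness is that the rephasing pulses are bright and never perfect.

Beavan \emph{et al.}\ \cite{Beavan} removed the resulting FID with the four-level echo (4LE), in which the two $\pi$-pulses drive transitions that share no level. This left 0.2 photons of spontaneous emission in the echo mode. The `noiseless photon echo' (NLPE) \cite{Ma} applies the 4LE twice, following the idea of reviving a silenced echo \cite{Damon}, so that the final medium is not inverted. It reached $1.5\times10^{-3}$ noise photons, mostly from decay during the sequence. Four-level RASE has reached 81\% efficiency in \ERYSO{} \cite{Stuart}.

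All of these sequences leave the hyperfine broadening unrephased. In \PRYSO{} it shortened the echo decay time from 150~$\mu$s to 34~$\mu$s \cite{Beavan}. The NLPE efficiency has one such decay factor for the ground state and another for the excited state \cite{Ma}. In \ERYSO{} the write and storage times were 158~$\mu$s and 25~$\mu$s, against homogeneous limits of 1.35~ms and 1.3~s, and the write-time limit was identified as fundamental to four-level recall on a second transition \cite{Stuart}. Radio-frequency (RF) decoupling rephases the ground state and has given storage for tens of seconds \cite{Lv}. However, it swaps the populated level with the storage level, so pulse errors again become noise \cite{Zambrini,Rodriguez,Sa}. Pre-created spin coherence can move the optical rephasing ahead of the signal \cite{Moiseev}, but on-demand recall still needs a hyperfine storage level.

In this paper we show that this conflict is unavoidable with four levels, and we resolve it with an `8-level echo' (8LE). Several ingredients are borrowed. Ion clocks cancel shifts by passing a coherence through several sublevels \cite{Shaniv,Kaewuam}, and vapor memories reverse Doppler dephasing by moving only the stored excitation \cite{Wenniger}. The weights we use are those of binomial codes \cite{Michael,Chiesa}, and convex partitions have been used to construct codes \cite{Knill}. The new step is to realize such a partition as two routes that no pulse ever connects, and to prove that an echo without FID must work in this way.

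Consider ions with ground and excited hyperfine levels $g_m$ and $e_m$, where $m=0,1,2,\dots$ counts consecutive nuclear spin projections. In \ERYSO{} at high field each manifold has eight levels, spaced by 0.8--1~GHz \cite{Stuart}. Level $j$ of a given ion has a static frequency shift $\delta_j$. We call the pair $(g_m,e_m)$ rung $m$ and write its detuning as $D_m=\delta_{e_m}-\delta_{g_m}$. The third difference
\[
\nabla^3 f=f_3-3f_2+3f_1-f_0
\]
vanishes whenever $f_m$ is quadratic in $m$.

We assume that one frequency class has been selected and that the transitions are resolved, so that each pulse acts on a single pair of levels. On that pair it may be any unitary, different for each ion. This covers errors of area, phase and detuning, and distortion on propagation. The excited levels have lifetime $T_1$, and spin-lattice relaxation is neglected. Between writing and reading the ions evolve independently. Thus we neglect depletion by amplified spontaneous emission, and we use a beam geometry, given below, that prevents early emission of the signal.

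A weak input leaves each ion with a large component $A$ in the populated level and a small component $B$ in another. Perfect $\pi$-pulses move each component along a route through the levels. If they spend times $t_j^A$ and $t_j^B$ in level $j$, their coherence gains the factor $e^{-i\phi}$, where
\begin{equation}
\phi=\sum_j\,(t_j^B-t_j^A)\,\delta_j .
\label{eq:phase}
\end{equation}
Divide the levels into two sectors,
\[
\cA=\{g_{\rm odd},e_{\rm even}\},\qquad \cB=\{g_{\rm even},e_{\rm odd}\}.
\]
A step from rung $m$ to rung $m\pm1$ consists of the two $\pi$-pulses $g_m\leftrightarrow e_{m\pm1}$ and $e_m\leftrightarrow g_{m\pm1}$, each of which stays inside one sector. One step is the 4LE, and a step followed by its reverse is the NLPE.

\begin{table}
\centering
\begin{tabular}{lcccc}
\hline
Rung & $A$ & $B$ & Duration & $d\phi/dt$\\
\hline
1 (write) & $g_1$ & $e_1$ & $W-t$ & $+D_1$\\
0 & $e_0$ & $g_0$ & $\theta$ & $-D_0$\\
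1 & $g_1$ & $e_1$ & $s$ & $+D_1$\\
2 & $e_2$ & $g_2$ & $3\theta/2$ & $-D_2$\\
3 & $g_3$ & $e_3$ & $\theta$ & $+D_3$\\
2 & $e_2$ & $g_2$ & $3\theta/2$ & $-D_2$\\
1 (read) & $g_1$ & $e_1$ & $t$ & $+D_1$\\
\hline
\end{tabular}
\caption{\footnotesize The 8LE for an input at time $t$ in the write window $[0,W]$. Durations are measured between pulse centers. The transit time $s$ need only accommodate the pulses, and $W+s=3\theta$.}
\label{tab:seq}
\end{table}

The 8LE is the six-step sequence of table \ref{tab:seq}. The ions start in $g_1$ and the input is absorbed on rung 1. The total times on rungs 0 to 3 are $\theta$, $3\theta$, $3\theta$ and $\theta$, so after a delay $8\theta$
\begin{equation}
\phi=\theta\,(-D_0+3D_1-3D_2+D_3)=\theta\,\nabla^3D .
\label{eq:8le}
\end{equation}
This holds for every input time in the window. If the shifts in each manifold are quadratic in $m$, with coefficients that vary arbitrarily from ion to ion, then $\phi=0$ for every ion. The echo forms on rung 1 with the population back in $g_1$.

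The absence of FID follows from a symmetry. Let $\Pi$ project onto $\cB$. The Hamiltonian commutes with $\Pi$ whatever the pulse errors. Each decay operator $|g_i\rangle\langle e_j|$, and each diagonal dephasing operator, at most changes sign under conjugation by $Z=1-2\Pi$. The master equation is therefore invariant under $\rho\to Z\rho Z$. With no input, $\rho$ starts diagonal, so $\rho=Z\rho Z$ at all times and there is no coherence between the sectors. Every rung has one level in each sector, so no ion has a mean dipole on the echo transition. The argument applies to any two disjoint sets of levels that the pulses do not connect.

To see how many levels are required, let the shifts be
\begin{equation}
\delta_{g_m}=\mathbf u_m\cdot\mathbf x,\qquad
\delta_{e_m}=\Delta+\mathbf v_m\cdot\mathbf y .
\label{eq:model}
\end{equation}
Here $\mathbf u_m,\mathbf v_m\in\mathbb R^r$ are fixed sensitivities. The optical detuning $\Delta$ and the disorder parameters $\mathbf x,\mathbf y\in\mathbb R^r$ vary between ions. They may be correlated, but obey no exact linear relation. Call a sequence of optical or RF $\pi$-pulses \emph{rephased} if $\phi$ is the same for all ions. Call it \emph{FID-free} if, without an input, no ion has coherence on the echo transition for any pulse errors and any initial populations \cite{PumpNote}.

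\emph{A rephased, FID-free sequence requires each manifold to contain two disjoint groups of levels whose sensitivity vectors have intersecting convex hulls. If all optical transitions can be driven, this condition is also sufficient. In particular, $r+2$ levels per manifold always suffice, and no fewer will do when any $r+1$ of its vectors are affinely independent.}

For necessity, suppose that both routes visit some level $j$, not necessarily at the same time, and start an ion in $j$. If the pulses before the visit of $A$ are absent and the rest are perfect, the ion ends in the final level of $A$. The same holds for $B$. The amplitudes for reaching these two levels are thus real-analytic functions of the pulse unitaries that do not vanish identically. Since $U(2)$ is connected, their product is nonzero on a dense set, which includes pulses arbitrarily close to perfect. That product is a coherence on the echo transition. Hence an FID-free sequence has disjoint routes.

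Now write $w_m$ and $w'_m$ for $t^B-t^A$ in $g_m$ and $e_m$. By Eqs.\ (\ref{eq:phase}) and (\ref{eq:model}), rephasing requires the coefficients of $\Delta$, $\mathbf x$ and $\mathbf y$ to vanish. Both routes also last equally long, so
\begin{equation}
\begin{aligned}
\textstyle\sum_m w_m&=0, &\textstyle\sum_m w_m\mathbf u_m&=0,\\
\textstyle\sum_m w'_m&=0, &\textstyle\sum_m w'_m\mathbf v_m&=0.
\end{aligned}
\label{eq:radon}
\end{equation}
The routes are disjoint, and the two levels of the input transition are occupied for a positive time, so neither $w$ nor $w'$ is zero. Separating the positive and negative weights and normalizing gives a common point of two convex hulls in each manifold. If any $r+1$ vectors are affinely independent, at least $r+2$ weights must be nonzero.

For sufficiency, a common point of two hulls gives a nonzero solution of Eq.\ (\ref{eq:radon}). Any $r+2$ vectors also give one, since there are only $r+1$ equations per manifold; this is Radon's theorem \cite{Radon}. Assign levels of positive weight to $B$ and those of negative weight to $A$. Each set contains both ground and excited levels, so optical transitions connect it. Take the signal transition from a ground level of $A$ to an excited level of $B$. Move each component around its own set and back, holding it in each level for a total time equal to the modulus of the weight. After scaling the weights so that both signal levels are held for at least $W$, every input in the window has $\phi=0$. No pulse connects the sets, so the sequence is FID-free. This completes the proof.

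The case $r=0$ recovers the four-level minimum of Ref.\ \cite{Beavan}, and $r\ge1$ shows that no retiming or extension of a double-$\Lambda$ sequence can remove its hyperfine dephasing without admitting an FID. For shifts that are polynomials of degree $p$ in $m$, take $\mathbf u_m=\mathbf v_m=(m,\dots,m^p)$. Any $p+1$ of these are affinely independent, by the Vandermonde determinant, so $2p+4$ levels are needed. On $p+2$ consecutive rungs the solution of Eq.\ (\ref{eq:radon}) is unique up to scale,
\begin{equation}
w_m\propto w'_m\propto(-1)^m\binom{p+1}{m},
\label{eq:binom}
\end{equation}
and stepping along the ladder with these dwell times realizes it. The 8LE is the case $p=2$ and uses the fewest possible levels. The general result needs no polynomial structure. For example, the eight levels per manifold of a spin-7/2 nucleus can cancel the first-order effect of all six components of a random strain, provided the necessary transitions can be driven.

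The quadratic form is the natural one at high field. Write the effective hyperfine Hamiltonian of a manifold as $\omega I_z+V$. The term $V$ has degree at most two in the spin components, and contains the quadrupole interaction and all ion-to-ion variation. \emph{The energy correction of order $\nu$ in $V$ is a polynomial in $m$ of degree at most $\nu+1$.}

To show this, let $\mathcal P_a$ be the operators of degree at most $a$, so that $[\mathcal P_a,\mathcal P_b]\subset\mathcal P_{a+b-1}$. Diagonalize the Hamiltonian by conjugating with $\exp(S_1+S_2+\dots)$, and suppose $S_i\in\mathcal P_{i+1}$ for $i<\nu$. The term of order $\nu$ is $\omega[S_\nu,I_z]+R_\nu$, where $R_\nu$ consists of nested commutators of the earlier $S_i$ with $V$ or $I_z$. Each $S_i$ raises the degree by at most $i$, so $R_\nu\in\mathcal P_{\nu+1}$. The parts of $R_\nu$ that change $m$ by a fixed amount also lie in $\mathcal P_{\nu+1}$. An $S_\nu\in\mathcal P_{\nu+1}$ therefore cancels the off-diagonal parts, which continues the induction. The diagonal part is a sum of terms $I_+^aI_z^bI_-^a$ with $2a+b\le\nu+1$, and so is a polynomial in $I_z$ of the stated degree.

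The sequence of degree $p$ thus cancels every shift through order $p-1$ in $V$. The surviving dephasing rate is smaller than the first-order one by a factor of order $(V/\omega)^{p-1}$, with constants that depend on the spin. Higher-rank interactions \cite{Mair} lie outside this estimate. For the 8LE, Eq.\ (\ref{eq:8le}) gives the remainder exactly, whatever its origin.

For long storage, pause between the two pulses of the first step, when $B$ has reached $g_0$ and $A$ is still in $g_1$. Let $\pi_{02}$ and $\pi_{13}$ be RF pulses on $g_0\leftrightarrow g_2$ and $g_1\leftrightarrow g_3$, which are weakly allowed by the off-diagonal part of $V$. Apply the cycle
\begin{equation}
\tau\,\text{--}\,\pi_{02}\,\text{--}\,2\tau\,\text{--}\,\pi_{13}\,\text{--}\,2\tau\,\text{--}\,\pi_{13}\,\text{--}\,2\tau\,\text{--}\,\pi_{02}\,\text{--}\,\tau .
\label{eq:cycle}
\end{equation}
This has the timing of ordinary four-pulse decoupling, but both transitions stay inside a sector. Component $B$ spends $2\tau$ in $g_0$ and $6\tau$ in $g_2$, while $A$ spends $6\tau$ in $g_1$ and $2\tau$ in $g_3$. After $N$ cycles, lasting $T_s=8N\tau$, the phase at the echo is
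\begin{equation}
\phi=\theta\,\nabla^3D-\tfrac14T_s\,\nabla^3\delta_g .
\label{eq:total}
\end{equation}
The NLPE on rungs 1 and 2, without RF pulses, instead gives
\[
\phi=W(D_1-D_2)+T_s(\delta_{g_2}-\delta_{g_1}).
\]
Both first differences have been replaced by third differences. The number $N$ can be chosen while the light is stored. The cycle is symmetric about its midpoint, so it also cancels a linear drift of quadratic shifts.

The efficiency follows from the usual propagation argument \cite{Damon}. Take perfect pulses, no homogeneous decay, and a line of optical depth $d$ that is flat across the signal band. Let $\chi$ be the average of $e^{-i\phi}$, taken to be uniform over the band and the crystal. At fractional depth $\zeta$ the input amplitude is $a_{\rm in}e^{-d\zeta/2}$. A backward echo with delay $T=8\theta+T_s$ obeys
\[
\partial_\zeta a=\tfrac d2\,a+d\,\chi\,e^{-d\zeta/2}a_{\rm in}(t-T),\qquad a|_{\zeta=1}=0 .
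\]
Integration gives $a|_{\zeta=0}=-\chi(1-e^{-d})\,a_{\rm in}(t-T)$, so
\begin{equation}
\eta=|\chi|^2(1-e^{-d})^2 .
\end{equation}
For quadratic shifts $\chi=1$ at every write and storage time.

The rephasing survives imperfect pulses. Each transition is crossed in pairs of pulses, once in each direction. A pulse of length $\tau_p$ on levels $i,j$, with any shape or chirp, has the propagator
\[
e^{-i(\delta_i+\delta_j)\tau_p/2}
\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix}.
\]
If the two pulses of a pair have the same envelope, their transfer amplitudes multiply to $-|\beta|^2e^{-i(\delta_i+\delta_j)\tau_p}$, apart from the beam phases. This is the phase that instantaneous pulses at their centers would give, a cancellation familiar from chirped pulse pairs \cite{Damon}. Equation (\ref{eq:total}) is therefore exact for the intended route.

Suppose each of the $n=6+2N$ pulses in a sector fails with probability $|\alpha|^2\le\epsilon$. The intended route then has amplitude at least $(1-\epsilon)^{n/2}\ge1-n\epsilon/2$ in modulus. Any other path to the same final level leaves that route for the first time at one pulse and rejoins it for the last time at a later one. Both events are failures to transfer, and the evolution between them is unitary. These paths thus contribute at most $\binom n2\epsilon$ in total. Adding the errors of the two sectors, the rephasing factor of each ion differs from its ideal value by at most $n^2\epsilon$, independently of the delays.

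The purpose of the two sectors is to stop these errors from becoming noise. Let $P=\mathrm{Tr}(\Pi\rho)$ with no input, and let $P_0$ be its value after optical pumping. Pulses do not change $P$. It grows only by decay from excited levels of $\cA$, at a rate no larger than $1/T_1$. Those levels are empty until the storage stage is over, and the read window closes a time $8\theta$ later. Hence $P\le P_0+8\theta/T_1$ throughout. The number $\bar n$ of noise photons per mode on rung 1 obeys the standard amplifier equation \cite{Shimoda}. Measuring $\zeta$ along the echo direction,
\[
\partial_\zeta\bar n=d\,[\rho_{e_1e_1}(1+\bar n)-\rho_{g_1g_1}\bar n]\le d\,P\,(1+\bar n).
\]
It follows that
\begin{equation}
\bar n\le\exp\!\big[d\,(P_0+8\theta/T_1)\big]-1 .
\label{eq:noise}
\end{equation}
The bound holds for arbitrary pulse errors, and does not depend on $T_s$ or $N$.

The decay term is the same floor that limits the NLPE \cite{Ma}. With perfect pulses, only decay into the level currently holding $B$ reaches $e_1$. To first order this gives a population $(b_0+3b_2)\theta/T_1$, where $b_m$ is the branching ratio on rung $m$. For equal branching ratios and $s\ll W$, it is $4/3$ of the NLPE value at the same write window. The floor disappears if an atomic frequency comb \cite{Afzelius} on rung 1 does the optical rephasing. The only controls are then two pulses on $e_1\leftrightarrow g_0$ and the cycles (\ref{eq:cycle}). Sector $\cA$ is never optically excited, so $P\le P_0$. Within the model, a fully pumped comb memory is then spin-rephased and has exactly zero noise for any errors in any number of pulses.

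The ladder also extends the write time of RASE. Lift the ions to $e_2$, so that emission on rung 2 creates $B$ in $g_2$, and step to rung 1 for readout. A photon emitted a time $t$ before the step is rephased a time $t$ after it, with the residual phase $t(D_1-D_2)$. This is the limit found in Ref.\ \cite{Stuart}. Now interrupt the readout after each interval $\ell$ and follow the route of table \ref{tab:seq}. Spend $(\ell+s)/3$ on each of rungs 0 and 3, and a total transit time $s$ on each of rungs 1 and 2. A photon with $t=J\ell+t'$, where $0\le t'<\ell$, is recalled after $J$ such excursions with
\begin{align}
\phi&=t'(D_1-D_2)\nonumber\\
&\quad+J(\ell+s)\big[D_1-D_2+\tfrac13(D_3-D_0)\big]\nonumber\\
&=t'(D_1-D_2)+\tfrac13J(\ell+s)\,\nabla^3D .
\end{align}
For quadratic shifts the dephasing is set by the block length $\ell$, however long the write window. The readout remains FID-free, at a cost of twelve pulses per block.

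It remains to choose the beam directions for the 8LE. The coherence starts with wavevector $\mathbf q=k\hat{\mathbf z}$ and can radiate collectively only when $|\mathbf q|=k$. Let $\boldsymbol\kappa$ be the sum of the two pulse wavevectors in a step. A step that lowers $B$ and raises $A$ subtracts $\boldsymbol\kappa$ from $\mathbf q$, and the opposite step adds it. Take $\boldsymbol\kappa=k\hat{\mathbf z}$ for the first step, using beams at $\pm60^\circ$ to the axis. Use counter-propagating pairs, $\boldsymbol\kappa=0$, for the next four steps, and $\boldsymbol\kappa=-k\hat{\mathbf z}$ for the last. Then $\mathbf q=0$ on every intermediate rung, which silences early echoes as in Ref.\ \cite{Damon}. At readout $\mathbf q=-k\hat{\mathbf z}$, as backward recall requires.

We have shown that hyperfine dephasing is the price of an FID-free echo in four levels, and have found the number of levels needed to avoid it. The 8LE rephases quadratic shifts in both manifolds, with a noise bound that is independent of pulse errors and storage time. It uses twelve optical pulses where the NLPE uses four, and long storage needs weak $\Delta m=2$ RF transitions. We report no experiment or simulation, and know of no measurement of the spread of the third differences in Eq.\ (\ref{eq:total}). That spread will decide how closely \ERYSO{} can approach its homogeneous limits, and the decay of an 8LE with bright input pulses would measure it.

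\begin{thebibliography}{99}
\bibitem{PumpNote} The definition is at the level of one ion, so it does not rely on spatial filtering. For ions that start in one ground level and a non-inverted echo, the level count holds even with perfect optical pumping. The analyticity argument in the text then shows that $B$ never enters the initial level of $A$, and that $A$ never enters the final level of $B$. This is enough to make both $w$ and $w'$ nonzero.
\end{thebibliography}

\end{document}
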